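\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title{Saturation of binding for quantum Hall skyrmions in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider minimisers of prescribed degree $k$ for the quantum Hall energy
\begin{equation}\tag{$\E_\beta$}
\frac12\int_{\R^2}|\nabla n|^2dx+\int_{\R^2}(1-n_3)\,dx
+\beta\iint_{\R^2\times\R^2}\frac{q_n(x)q_n(y)}{|x-y|}\,dx\,dy,
\end{equation}
where $n:\R^2\to\Sp^2$, $q_n$ is the topological charge density and $\beta>0$.
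Computations dating from 1997 suggest that skyrmions of equal charge can bind, but that the binding saturates.
We prove saturation for every $\beta$, with no symmetry assumption: there is no minimiser when
$|k|>C(1+\beta^{-2/3})$. It follows that the least energy per unit charge is attained at a finite charge.
For large $\beta$ we also show that the minimal energy has order $|k|\beta^{1/2}$ and that minimisers are not rotationally symmetric.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns minimisers of the energy
\begin{equation}\tag{$\E_\beta$}\label{energy}
\E_\beta(n):=\frac12\int_{\R^2}|\nabla n|^2dx+\frac12\int_{\R^2}|n-e|^2dx+\beta D(q_n)
\end{equation}
in the class $\M:=\{n:\R^2\to\Sp^2:\ n-e\in H^1(\R^2;\R^3)\}$. Here $e=(0,0,1)$, so that
$\frac12|n-e|^2=1-n_3$, the number $\beta>0$ is a coupling constant, and
$$q_n:=\frac1{4\pi}\,n\cdot(\partial_1n\times\partial_2n)\in L^1(\R^2)$$
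is the topological charge density. The Coulomb energy of an integrable function, or of a finite measure, is
$$D(f):=\int_{\R^2}\frac{|\hat f(\xi)|^2}{|\xi|}\,d\xi\in[0,\infty],\qquad
\hat f(\xi)=\int_{\R^2}f(x)\exp(-2\pi i x\cdot\xi)\,dx.$$
It equals $\iint f(x)f(y)|x-y|^{-1}dx\,dy$ when this integral converges absolutely.
For $n\in\M$ the number $\deg n:=\int q_n$ is an integer \cite{BC}.
A \emph{groundstate of charge $k$} is a minimiser for
\begin{equation}\tag{$E_k$}\label{min}
E_k:=\inf\{\E_\beta(n):\ n\in\M,\ \deg n=k\}.
\end{equation}
We ask whether groundstates can carry an arbitrarily large charge.

The functional \eqref{energy} was introduced by Sondhi, Karlhede, Kivelson and Rezayi \cite{SKKR} to describe the charged
excitations, or skyrmions, of a quantum Hall ferromagnet. These were observed shortly afterwards \cite{Barrett}.
The three terms are the exchange, Zeeman and Coulomb energies, the degree is the electric charge, and $\beta^2$ is
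proportional to the dimensionless Zeeman coupling $\tilde g$.

The exchange energy is conformally invariant and satisfies
\begin{equation}\label{BP}
\frac12\int_{\R^2}|\nabla n|^2dx\ge4\pi\int_{\R^2}|q_n|\,dx\ge4\pi|\deg n|.
\end{equation}
When $\deg n=k>0$, the two ends of \eqref{BP} are equal exactly for the Belavin--Polyakov maps \cite{BP}
\begin{equation}\label{rational}
n=\frac{(2\,\mathrm{Re}\,W,\ 2\,\mathrm{Im}\,W,\ 1-|W|^2)}{1+|W|^2},
\qquad W\text{ rational of degree $k$ in }x_1+ix_2.
\end{equation}
These have infinite Zeeman energy if $k=1$, but need not if $k\ge2$. On this basis Lillieh\"o\"ok, Lejnell, Karlhede and
Sondhi \cite{LLKS}, and Nazarov and Khaetskii \cite{NK}, predicted that two skyrmions bind at small $\beta$ in spite of
their Coulomb repulsion. Both papers also found that the binding does not continue to higher charges, which is called
\emph{saturation} in \cite{NK}. The evidence consists of variational and numerical calculations for the first few charges,
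with rotationally symmetric maps in \cite{LLKS} and with maps \eqref{rational} in \cite{NK}. Simulations without symmetry,
up to charge four, are reported in \cite{WW}. We are not aware of a proof of saturation for any value of $\beta$.

Rigorous work on planar skyrmions has mostly dealt with other stabilising terms, such as the Skyrme term \cite{LY}
or the chiral and stray field terms of micromagnetics \cite{Melcher,BMS}.
The results closest to ours are the nonexistence theorems at large mass for liquid drop and Thomas--Fermi type models,
due to Kn\"upfer and Muratov \cite{KM}, Lu and Otto \cite{LO}, and Frank, Killip and Nam \cite{FKN}.
From \cite{FKN} we take the idea of cutting a minimiser along a line, separating the two halves, and averaging the
resulting inequality over all lines.

In those models the charge density is nonnegative and can simply be truncated. Here it is a Jacobian, it may change
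sign, and each half must have an integer total charge. A half of $n$ therefore has to be completed to a map on the whole
plane, and the completion creates new charge. The Coulomb energy of a Jacobian is not controlled by the Dirichlet
energy, so an extension theorem in $H^1$ does not suffice.

Our main tool is an extension from a line to a half-plane which controls both energies (Proposition \ref{ext}).
It divides the boundary curve into short loops and transfers the area enclosed by each loop to a spin wave of small
amplitude. The wave is spread out by repeated period doubling, a device familiar from the work of Kohn and M\"uller on
branched microstructures \cite{KoM}. Only then is its charge released. The argument needs no regularity of groundstates.

\subsection*{Asymptotic notation}

We write $A\lesssim B$ if $A\le CB$ for a universal constant $C$, and $A\sim B$ if $A\lesssim B\lesssim A$.
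In particular, constants never depend on $k$ or $\beta$. We set $\|f\|_*:=D(f)^{1/2}$, which is the norm of the
Hilbert space $\dot H^{-1/2}(\R^2)$, and
$$\rho_n:=|\nabla n|^2+|n-e|^2,\qquad H(n):=\int\rho_n,$$
the integral being taken over the domain of $n$. Densities $q_n$ are extended by zero outside that domain.

\section{Main results}

Our principal result is that binding saturates at every coupling.

\begin{theorem}\label{main}
There is a universal constant $C$ such that, for every $\beta>0$, problem \eqref{min} has no minimiser if
$$|k|>C\big(1+\beta^{-2/3}\big).$$
\end{theorem}

Thus one bound on the charge serves for all $\beta\ge1$. At weak coupling the bound has order $\tilde g^{-1/3}$.

\subsection{Large charges}

By Theorem \ref{main} the set
$$\mathcal B_\beta:=\{k\in\Z\setminus\{0\}:\ E_k\text{ is attained}\}$$
is finite. The energies of these finitely many charges determine the whole sequence $(E_k)$.

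\begin{theorem}\label{large}
Let $\beta>0$. For every $k\neq0$ there are $k_1,\dots,k_M\in\mathcal B_\beta$ such that
\begin{equation}\label{decomp}
k=\sum_{i=1}^Mk_i,\qquad E_k=\sum_{i=1}^ME_{k_i}.
\end{equation}
Moreover, $\inf_{k\ge1}E_k/k$ is attained at some $k_*\in\mathcal B_\beta$, and
$E_{k+k_*}=E_k+E_{k_*}$ for all sufficiently large $k$.
\end{theorem}

\subsection{Strong coupling $\beta\ge1$}

We call $n$ \emph{rotationally symmetric} if, after a translation, $n(R_\phi x)=R_{m\phi}\,n(x)$ for some $m\in\Z$ and
all $\phi$. Here $R_\phi$ is the rotation of $\R^2$, or of $\Sp^2$ about $e$, by the angle $\phi$.
Dilating a fixed profile suggests an energy of order $\beta^{2/3}$. The true order is smaller.

\begin{theorem}\label{strong}
For $\beta\ge1$ and $k\ne0$,
$$E_k\sim|k|\,\beta^{1/2}.$$
For any $\beta>0$, a rotationally symmetric groundstate of charge $k\neq0$ can exist only if $\beta\lesssim1$ and $|k|\lesssim1$.
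\end{theorem}

Since $\mathcal B_\beta\ne\emptyset$ by Theorem \ref{large}, charged groundstates exist for large $\beta$, and all of them
break the symmetry.

\subsection{Weak coupling $\beta\le1$}

The bound in Theorem \ref{main} cannot be replaced by $2$. The divergence which drives the pairing in \cite{LLKS,NK}
also binds a third charge.

\begin{proposition}\label{three}
If $\beta$ is sufficiently small, then $3\in\mathcal B_\beta$.
\end{proposition}

\begin{remark}
We do not determine the set $\mathcal B_\beta$. In particular, two questions remain open:
\begin{itemize}
\item whether $\max\mathcal B_\beta$ stays bounded as $\beta\to0$;
\item whether $k_*=2$ for small $\beta$, as the computations in \cite{LLKS,NK} indicate.
\end{itemize}
\end{remark}

\subsection{Organisation of the paper}

Section \ref{s-ext} constructs the extension. Section \ref{s-var} uses it to obtain subadditivity and upper bounds for
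$E_k$. Theorem \ref{main} is proved in Section \ref{s-main}, Theorem \ref{large} in Section \ref{s-large}, and the
remaining statements in Section \ref{s-reg}. Appendix \ref{a-coul} contains elementary facts on the Coulomb energy.
Appendix \ref{a-split} contains a compactness lemma, which is not needed for Theorem \ref{main}.

\section{Extension from a line}\label{s-ext}

In this section points of the plane are written $(x,y)$, with $x,y\in\R$.
We use Lambert's equal-area chart
$$\Theta(z):=\Big(\sqrt{1-|z|^2/4}\;z,\ 1-|z|^2/2\Big),\qquad z\in\R^2,\ |z|\le1.$$
It is smooth, $\Theta(0)=e$, and $4\pi q_{\Theta\circ z}=\det\nabla z$ for every Lipschitz map $z$ with $|z|\le1$.
The area of a closed plane curve is $\mathcal A(z):=\int z_1\,dz_2$. If $z(s,t)$ is Lipschitz and vanishes for
$t=0$ and $t=1$, then
\begin{equation}\label{area}
\frac{d}{ds}\mathcal A(z(s,\cdot))=\int_0^1\det(\partial_sz,\partial_tz)\,dt\qquad\text{for a.e. }s.
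\end{equation}

\subsection{Contraction of a single loop}

\begin{lemma}\label{lane}
Let $0<a\le1$, $0<\lambda\le1\le\delta$ and $\lambda\le w\le2\delta$. Let $U:[0,1]^2\to\Sp^2$ be
$C_0a$-Lipschitz, with $U(s,t)=e$ if $t=0$, if $t\ge\frac12$, or if $s=1$.
Then there is a Lipschitz map $v:[0,\infty)\times[0,w]\to\Sp^2$ with the following properties, where the constants
depend only on $C_0$.
\begin{itemize}
\item[$(i)$] $v(0,y)=U(0,y/\lambda)$ for $0\le y\le\lambda$, while $v=e$ on the rest of the boundary and for $x\ge10\delta$.
\item[$(ii)$] $H(v)\lesssim\delta a^2/\lambda$ and $\int q_v=\int q_U$.
\item[$(iii)$] $q_v=\sigma'+\sigma''$, where
$$\|\sigma'\|_*\lesssim\frac{a^2}{\sqrt\delta},\qquad\|\sigma''\|_1\lesssim a^2,\qquad
\|\sigma''\|_\infty\lesssim\frac{a^2}{\delta w}.$$
\end{itemize}
\end{lemma}

\begin{proof}
We define $v$ on consecutive intervals of the $x$-axis. On each of them, $s\in[0,1]$ is the normalised position in the
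interval. We put $v=e$ wherever it is not specified.

\smallskip\noindent
\emph{Step 1: transfer of area.} Let
$$A(s):=4\pi\int_{[0,s]\times[0,1]}q_U,$$
so that $|A|,|A'|\le C_0^2a^2$. Fix a Lipschitz curve $\zeta:\R\to\R^2$ which vanishes outside $(\frac12,1)$ and satisfies
$$\mathcal A(\zeta)=-1,\qquad\|\zeta_1\|_\infty+C_0^2\|\zeta_2\|_\infty\le1.$$
For instance, $\zeta$ may run many times around a small circle through the origin. Set $t=y/\lambda$.
On a first interval of length $\delta$, let
$$v=U(0,t)\quad(0\le t\le\tfrac12),\qquad v=\Theta\big(sa\zeta_1(t),0\big)\quad(\tfrac12\le t\le1).$$
There $q_v=0$. On a second interval of length $\delta$, let
$$v=U(s,t)\quad(0\le t\le\tfrac12),\qquad
v=\Theta\big(a\zeta_1(t),a^{-1}A(s)\zeta_2(t)\big)\quad(\tfrac12\le t\le1).$$
In both cases $\rho_v\lesssim a^2/\lambda^2$, so the contribution to $H(v)$ is $\lesssim\delta a^2/\lambda$.

On the second interval the plane curve has area $-A(s)$. Hence \eqref{area} gives $\int_0^\lambda q_v\,dy=0$ for
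a.e.\ $x$. Also $|q_v|\lesssim a^2/(\delta\lambda)$. By Lemma \ref{coul}$(iv)$ this part of $q_v$ has Coulomb energy
$\lesssim a^4/\delta$.

The step ends with the curve $\Theta(z_0(y/\lambda))$, where $z_0:=(a\zeta_1,a^{-1}A(1)\zeta_2)$.
We have $|z_0|\le1$, $|z_0|+|z_0'|\lesssim a$ and $\mathcal A(z_0)=-A(1)$.

\smallskip\noindent
\emph{Step 2: period doubling.} For $0\le t\le1$ set
$$T(s,t):=\begin{cases}
z_0((1+2s)t),&0\le s\le\frac12,\\
z_0(2t)\cos\tau+z_0(2t-1)\sin\tau,&\frac12\le s\le1,\quad\tau=\frac\pi2(s-\frac12),
\end{cases}$$
and extend $T$ to be $1$-periodic in $t$. Then $T$ vanishes for $t\in\Z$, $|T|\le1$, $|T|+|\nabla T|\lesssim a$, and
\begin{equation}\label{double}
T(1,t)=2^{-1/2}\,T(0,2t).
\end{equation}
The two terms in the second line have disjoint supports up to endpoints, so the area of one period of $T(s,\cdot)$
does not depend on $s$. By \eqref{area},
\begin{equation}\label{meanzero}
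\int_0^1\det(\partial_sT,\partial_tT)\,dt=0\qquad\text{for a.e. }s.
\end{equation}

Let $N\ge0$ be the integer with $w/2<2^N\lambda\le w$. For $i=0,\dots,N-1$ we take an interval of length
$\ell_i:=2^{-i/2}\delta+2^i\lambda$ and define on it $v=\Theta(z)$, where
$$z=2^{-i/2}\,T(s,t),\qquad t=\frac{y}{(1+s)\lambda}\in[0,2^i].$$
Consecutive pieces match by \eqref{double}, and $\sum_i\ell_i\le4\delta+w\le6\delta$.
Since $\ell_i\ge2^i\lambda$, we have $|\nabla s|+|\nabla t|\lesssim1/\lambda$.
Thus $\rho_v\lesssim2^{-i}a^2/\lambda^2$ on a set of area at most $2^{i+1}\lambda\ell_i$.
Summing over $i$, the contribution to $H(v)$ is $\lesssim\delta a^2/\lambda$.

The charge density of the $i$-th piece is
$$\sigma_i=\frac{2^{-i}\det(\partial_sT,\partial_tT)}{4\pi(1+s)\lambda\ell_i}.$$
By \eqref{meanzero} it has mean zero on consecutive vertical segments of length at most $2\lambda$.
Lemma \ref{coul}$(iv)$ gives
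$$D(\sigma_i)\lesssim\lambda\Big(\frac{2^{-i}a^2}{\lambda\ell_i}\Big)^2\,2^i\lambda\ell_i
=\frac{2^{-i}a^4}{\ell_i}\le2^{-i/2}\,\frac{a^4}{\delta}.$$
Let $\sigma'$ be the charge density produced in Steps 1 and 2. Then $\int\sigma'=0$, and the triangle inequality
gives $\|\sigma'\|_*\lesssim a^2/\sqrt\delta$.

\smallskip\noindent
\emph{Step 3: release of the charge.} On a last interval of length $\delta$ let $v=\Theta(z)$, where
$$z=(1-s)\,2^{-N/2}\,T(0,y/\lambda),\qquad0\le y\le2^N\lambda.$$
This contributes $\lesssim\delta a^2/\lambda$ to $H(v)$. Its charge density $\sigma''$ is supported in a set of area at
most $\delta w$, and
$$|\sigma''|\lesssim\frac{a^2}{2^N\lambda\delta}\le\frac{2a^2}{\delta w}.$$
The area of the curve $y\mapsto z$ changes from $-A(1)$ to $0$, so $4\pi\int\sigma''=A(1)=4\pi\int q_U$.
The intervals have total length at most $9\delta$, and the lemma follows.
\end{proof}

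\subsection{Extension of an arbitrary curve}

\begin{proposition}\label{ext}
Let $\gamma:\R\to\Sp^2$ satisfy $h:=\|\gamma-e\|_{H^1(\R)}^2<\infty$, and let $\delta\ge1$.
Then there is a map $v:(0,\infty)\times\R\to\Sp^2$ with $v-e\in H^1$ and trace $\gamma$, equal to $e$ for
$x\ge12\delta$, such that
$$H(v)\lesssim\delta h,\qquad\|q_v\|_*\lesssim\frac{h}{\sqrt\delta}.$$
\end{proposition}

\begin{proof}
We may assume $h>0$. Starting from $y_0=0$ in both directions, divide $\R$ into intervals $J_j=[y_j,y_{j+1}]$ whose
lengths $\lambda_j$ are as large as possible subject to
$$\lambda_j\le1,\qquad\lambda_j\int_{J_j}|\gamma'|^2dy\le1.$$
If $\lambda_j<1$, the second condition is an equality. This can happen only finitely often, so the intervals cover $\R$. Put
$$h_j:=\int_{J_j}\big(|\gamma'|^2+|\gamma-e|^2\big)dy,\qquad a_j^2:=\min\{1,\lambda_jh_j\},\qquad P:=\sum_ja_j^2.$$
Then $0<P\le h$ and
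\begin{equation}\label{cells}
\frac{a_j^2}{\lambda_j}\le h_j,\qquad\int_{J_j}|\gamma'|\,dy\le a_j,\qquad\sup_{J_j}|\gamma-e|\lesssim a_j.
\end{equation}
The last bound is trivial if $a_j=1$. Otherwise $\lambda_j=1$ and $a_j^2=h_j$, and it is Sobolev's inequality.

\smallskip\noindent
\emph{Step 1: division into loops.} For each $j$ fix a shortest geodesic from $e$ to $\gamma(y_j)$, and let $d_j$ be its length.
Let $g_j:[0,\Lambda_j]\to\Sp^2$ be the closed curve, parametrised by arc length, which follows the $j$-th geodesic,
then $\gamma|_{J_j}$, and then the $(j+1)$-th geodesic back to $e$. By \eqref{cells}, $\Lambda_j\lesssim a_j$.
For $y\in J_j$ set
$$p_j(y):=d_j+\int_{y_j}^y|\gamma'|,\qquad\tilde p_j(y):=\Lambda_j\min\Big\{1,\frac{2(y-y_j)}{\lambda_j}\Big\},$$
and define
$$v(x,y):=g_j\big((1-x)p_j(y)+x\tilde p_j(y)\big),\qquad0\le x\le1.$$
Then $v(0,\cdot)=\gamma$. At $y=y_j$ the two adjacent definitions agree: both give the point of the $j$-th geodesic at
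distance $(1-x)d_j$ from $e$. The gradient of $v$ has rank at most one, so $q_v=0$. Moreover
$\rho_v\lesssim|\gamma'|^2+a_j^2/\lambda_j^2$ on $[0,1]\times J_j$. By \eqref{cells}, this strip contributes $\lesssim h$ to $H(v)$.

On $J_j$ we have $v(1,y)=\Gamma_j((y-y_j)/\lambda_j)$, where $\Gamma_j(t):=g_j(\Lambda_j\min\{1,2t\})$.
The loop $\Gamma_j$ has Lipschitz constant $\lesssim a_j$, and equals $e$ for $t=0$ and for $t\ge\frac12$.

\smallskip\noindent
\emph{Step 2: separation of the loops.} The numbers $F_j:=P^{-1}\sum_{i<j}a_i^2$ lie in $[0,1]$ and are nondecreasing in $j$.
For $1\le x\le1+\delta$ put
$$v(x,y):=\Gamma_j\Big(\frac{y-y_j-(x-1)F_j}{\lambda_j}\Big)\qquad\text{if }y-(x-1)F_j\in J_j,$$
and $v=e$ in the gaps. Again $q_v=0$, and the contribution to $H(v)$ is $\lesssim\delta\sum_ja_j^2/\lambda_j\le\delta h$.
At $x=1+\delta$, the $j$-th loop lies at the bottom of the interval $[y_j+\delta F_j,\,y_{j+1}+\delta F_{j+1}]$, whose length is
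$$w_j=\lambda_j+\delta a_j^2/P\le2\delta.$$

\smallskip\noindent
\emph{Step 3: contraction of the loops.} Since $\Lambda_j\lesssim1$, the $c$-neighbourhood of $\Gamma_j$ has area less than
$4\pi$ for a small universal $c>0$. Hence $\Gamma_j$ misses a spherical cap of radius $c$. The stereographic projection
$\Pi_j$ from the centre of this cap maps its complement onto a disc, with universal bi-Lipschitz constants. Therefore
$$U_j(s,t):=\Pi_j^{-1}\big((1-s)\Pi_j(\Gamma_j(t))+s\,\Pi_j(e)\big)$$
satisfies the assumptions of Lemma \ref{lane} with $a=a_j$ and a universal $C_0$.
For $x\ge1+\delta$ we define $v$ on the $j$-th half-strip by that lemma, with $\lambda=\lambda_j$ and $w=w_j$.
If $a_j=0$ we take $v=e$ there. By \eqref{cells}, the total contribution to $H(v)$ is $\lesssim\delta h$.

Finally, $q_v=\sum_j\sigma_j'+\sum_j\sigma_j''$. The first sum has norm $\|\cdot\|_*$ at most $CP/\sqrt\delta$.
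The terms of the second have disjoint supports and $w_j\ge\delta a_j^2/P$, so
$$\Big\|\sum_j\sigma_j''\Big\|_1\lesssim P,\qquad\Big\|\sum_j\sigma_j''\Big\|_\infty\lesssim\frac P{\delta^2}.$$
By Lemma \ref{coul}$(iii)$ its Coulomb energy is $\lesssim P^2/\delta$. Since $P\le h$, the proof is complete.
\end{proof}

\section{Variational estimates for $E_k$}\label{s-var}

\subsection{Cutting along a line}\label{s-cut}

Let $u\in\M$ and $q:=q_u$, with $D(q)<\infty$. For $\nu\in\Sp^1$ and $t\in\R$, let $q^-$ and $q^+$ be the restrictions
of $q$ to $\{x\cdot\nu<t\}$ and $\{x\cdot\nu>t\}$. Define
$$h(\nu,t):=\int_{\{x\cdot\nu=t\}}\rho_u,\qquad I(\nu,t):=\iint\frac{q^-(x)q^+(y)}{|x-y|}\,dx\,dy,$$
and let $\bar I$ be the last integral with $|q|$ in place of $q$. The set of $t$ with $x\cdot\nu<t<y\cdot\nu$ has length
$((y-x)\cdot\nu)_+$. This length is at most $|x-y|$, and its integral over $\Sp^1$ is $2|x-y|$. By Fubini's theorem,
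\begin{equation}\label{avg}
\int_\R h\,dt=H(u),\qquad\int_\R\bar I\,dt\le\|q\|_1^2,\qquad\int_{\Sp^1}\!\int_\R I\,dt\,d\nu=2(\deg u)^2.
\end{equation}

For each $\nu$ and a.e.\ $t$ we have $\bar I<\infty$, and the trace of $u-e$ on the line has squared $H^1$ norm at most
$h<\infty$. For such a line, Lemma \ref{coul}$(i)$ gives
\begin{equation}\label{split}
D(q)=D(q^-)+D(q^+)+2I.
\end{equation}
In particular $D(q^\pm)<\infty$.

Given $\delta\ge1$, extend the trace to $\{x\cdot\nu>t\}$ by the map $v$ of Proposition \ref{ext}.
Let $u^-$ equal $u$ on $\{x\cdot\nu<t\}$ and $v$ on the other side. Let $u^+$ equal $u$ on $\{x\cdot\nu>t\}$ and the
mirror image of $v$ on the other side. Then $u^\pm\in\M$. Reflection reverses the sign of the charge, so
\begin{equation}\label{halves}
\deg u^-+\deg u^+=\deg u,\qquad\|q_{u^\pm}\|_*\le\|q^\pm\|_*+\|q_v\|_*.
\end{equation}

\begin{lemma}\label{sub}
For all $k,l\in\Z$ we have $E_{-k}=E_k$ and $E_{k+l}\le E_k+E_l$.
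\end{lemma}

\begin{proof}
The first claim follows by reflection. Let $u$ have finite energy, and fix $\nu$ and $\delta=1$.
By \eqref{avg} there are admissible lines with $t\to+\infty$ along which $h+\bar I\to0$.
By \eqref{split}, \eqref{halves} and Proposition \ref{ext}, we have $\limsup\E_\beta(u^-)\le\E_\beta(u)$.
Also $\|q_v\|_1\lesssim h$, so the integers $\deg u^-$ eventually equal $\deg u$.

Thus $E_k$ is the infimum over maps which equal $e$ on a half-plane with any prescribed normal.
Take two such maps, of degrees $k$ and $l$, with opposite normals. Move them apart and glue them.
The degrees and the local energies add. The mixed Coulomb term tends to zero with the distance, by the
Riemann--Lebesgue lemma.
\end{proof}

\subsection{Upper bounds}

If $u(x)=n(Lx)$ with $L>0$, then
\begin{equation}\label{scale}
\E_\beta(n)=\frac12\int_{\R^2}|\nabla u|^2dx+\frac{L^2}2\int_{\R^2}|u-e|^2dx+\frac\beta L\,D(q_u).
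\end{equation}
For $L=\beta^{1/3}$ the coefficients $L^2$ and $\beta/L$ are both equal to $\beta^{2/3}$.

\begin{lemma}\label{upper}
We have
\begin{align}
E_k&\lesssim|k|\,\beta^{1/2}&&\text{if }\beta\ge1,\label{up-s}\\
E_k-4\pi|k|&\lesssim|k|\,\beta^{2/3}&&\text{if }|k|\ge2.\label{up-w}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lane} with $a=\lambda=1$, $w=\delta$, and a fixed map $U$ such that $U(0,\cdot)=e$ and $\int q_U=1$.
Extending by $e$, we obtain $v\in\M$ of degree one with $H(v)\lesssim\delta$. By Lemma \ref{coul}$(iii)$ it satisfies
$D(q_v)\lesssim1/\delta$. The choice $\delta=\beta^{1/2}$ and Lemma \ref{sub} give \eqref{up-s}.

For $k=2,3$ let $u$ be the map \eqref{rational} with $W=(x_1+ix_2)^{-k}$. Then $|u-e|^2=4/(1+|x|^{2k})$ is integrable, and
$q_u\in L^1\cap L^\infty$. Hence \eqref{scale} with $L=\beta^{1/3}$ gives \eqref{up-w} for these two charges.
Every integer $k\ge2$ is a sum of twos and threes, so Lemma \ref{sub} gives the general case.
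\end{proof}

\section{Proof of Theorem \ref{main}: maximal charge}\label{s-main}

\subsection{An inequality for groundstates}

\begin{lemma}\label{key}
Let $n$ be a groundstate of charge $k$, let $0<L\le1\le\delta$, and set $u(x)=n(Lx)$. Then
\begin{equation}\label{e-key}
k^2\lesssim H(u)\Big(\frac{L\delta}\beta+\frac{\|q_u\|_*}{\sqrt\delta}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We use the notation of Section \ref{s-cut}. By \eqref{avg} it suffices to prove that, for a.e.\ line,
\begin{equation}\label{line}
I\le Ch\Big(\frac{L\delta}\beta+\frac{\|q\|_*}{\sqrt\delta}\Big).
\end{equation}
We may assume $I>0$. Then \eqref{split} yields
$$\|q^\pm\|_*\le\|q\|_*,\qquad2I\le\|q\|_*^2.$$

\noindent
\emph{Case $\|q_v\|_*\ge\|q\|_*$.} Here $2I\le\|q\|_*\|q_v\|_*$, and \eqref{line} follows from Proposition \ref{ext}.

\smallskip\noindent
\emph{Case $\|q_v\|_*<\|q\|_*$.} Let $n^\pm(x):=u^\pm(x/L)$. By minimality, \eqref{halves} and Lemma \ref{sub},
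$$\E_\beta(n)=E_k\le\E_\beta(n^-)+\E_\beta(n^+).$$
Write the three energies in the form \eqref{scale}. The local energy of $u$ cancels. Since $L\le1$, the two copies of $v$
have total local energy at most $H(v)$. Hence
$$D(q)\le\frac L\beta H(v)+\big(\|q^-\|_*+\|q_v\|_*\big)^2+\big(\|q^+\|_*+\|q_v\|_*\big)^2.$$
Using \eqref{split}, we find
$$2I\le\frac L\beta H(v)+6\,\|q\|_*\|q_v\|_*,$$
and Proposition \ref{ext} gives \eqref{line} again.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n$ be a groundstate of charge $k\ne0$.

\smallskip\noindent
\emph{Case $\beta\ge1$.} Take $L=1$ and $\delta=\beta^{1/2}$. Since $H(n)\le2E_k$ and $D(q_n)\le E_k/\beta$,
inequality \eqref{e-key} gives
\begin{equation}\label{X}
k^2\lesssim X+X^{3/2},\qquad X:=\beta^{-1/2}E_k.
\end{equation}
By \eqref{up-s}, $X\lesssim|k|$. Thus $k^2\lesssim|k|^{3/2}$, that is, $|k|\lesssim1$.

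\smallskip\noindent
\emph{Case $\beta\le1$.} We may assume $|k|\ge2$. Take $L=\beta^{1/3}$ and $\delta=1$.
By \eqref{BP}, \eqref{scale} and \eqref{up-w},
$$\int_{\R^2}|\nabla u|^2dx\lesssim|k|,\qquad
\frac12\int_{\R^2}|u-e|^2dx+D(q_u)\le\beta^{-2/3}\big(E_k-4\pi|k|\big)\lesssim|k|.$$
Now \eqref{e-key} gives $|k|\lesssim\beta^{-2/3}+|k|^{1/2}$. Hence $|k|\lesssim\beta^{-2/3}$.
\end{proof}

\section{Proof of Theorem \ref{large}: large charges}\label{s-large}

Apply Lemma \ref{profiles} to a minimising sequence for $E_k$, and let $k_i:=\deg u^i$. With Lemma \ref{sub} we obtain
$$E_k\le\sum_iE_{k_i}\le\sum_i\E_\beta(u^i)\le E_k.$$
Each $u^i$ is therefore a groundstate. Since $E_0=0$, we may discard those of degree zero, and \eqref{decomp} follows.

The set $\mathcal B_\beta$ is thus nonempty. It is also symmetric and, by Theorem \ref{main}, finite.
Let $k_*>0$ minimise $E_j/|j|$ over $j\in\mathcal B_\beta$, and let $\mu$ be the minimum.
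By \eqref{decomp}, $E_k\ge\mu\sum_i|k_i|\ge\mu|k|$ for every $k$. This proves the second assertion.

Finally, put $r_k:=E_k-\mu k\ge0$. By \eqref{decomp}, each $r_k$ is a sum of elements of the finite set
$\{r_j:j\in\mathcal B_\beta\}\subset[0,\infty)$. Such sums take only finitely many values in any bounded interval.
By Lemma \ref{sub}, $r_{k+k_*}\le r_k$. Hence $r_k$ is eventually constant along each residue class modulo $k_*$,
which is the last assertion.\qed

\section{Proof of Theorem \ref{strong} and Proposition \ref{three}: strong and weak coupling}\label{s-reg}

\begin{proof}[Proof of Theorem \ref{strong}]
The upper bound is \eqref{up-s}. If $k\in\mathcal B_\beta$, then \eqref{X} implies $E_k\gtrsim|k|\beta^{1/2}$.
By \eqref{decomp} this lower bound extends to all $k$.

Now let $\beta>0$, and let $n\in\M$ be rotationally symmetric, of degree $k\ne0$ and finite energy.
In polar coordinates $\partial_\phi n=m\,e\times n$, so $4\pi q_n=-m\,n_3'(r)/r$. In particular $m\neq0$.
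As $n_3(r)\to1$ at infinity,
$$\int_{|x|>r}q_n\,dx=-\frac m2\big(1-n_3(r)\big).$$
Hence $n_3$ has a limit at $r=0$, which differs from $1$ because $k\neq0$.
The Dirichlet energy bounds $\int(1-n_3^2)\,dr/r$, so this limit is $-1$, and $m=-k$.

Let $Z:=\int(1-n_3)\,dx$, define $R$ by $\pi R^2=Z$, and put
$$\psi(x):=\Big(1-\frac{|x|^2}{R^2}\Big)_+=\int_0^R\frac{2r}{R^2}\,\mathbf 1_{B_r}(x)\,dr.$$
Then
$$\frac1k\int_{\R^2}\psi\,q_n\,dx=1-\frac1{2\pi R^2}\int_{B_R}(1-n_3)\,dx\ge\frac12.$$
Since $\int|\xi||\hat\psi|^2d\xi\sim R$, the Cauchy--Schwarz inequality gives $D(q_n)\gtrsim k^2Z^{-1/2}$. Therefore
$$\E_\beta(n)-4\pi|k|\gtrsim Z+\beta k^2Z^{-1/2}\gtrsim|k|^{4/3}\beta^{2/3}.$$
Suppose that $n$ is a groundstate. If $\beta\ge1$, comparison with \eqref{up-s} gives $|k|^{1/3}\beta^{1/6}\lesssim1$.
If $\beta\le1$ and $|k|\ge2$, comparison with \eqref{up-w} gives $|k|\lesssim1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
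Suppose that $3\notin\mathcal B_\beta$ along a sequence $\beta\to0$, and consider \eqref{decomp} for $k=3$.
By \eqref{BP} and \eqref{up-w}, eventually $\sum_i|k_i|=3$, so all $k_i$ are positive. There are at least two of them,
and hence one equals $1$. Consequently there are groundstates of charge one with $E_1-4\pi\lesssim\beta^{2/3}$.

Rescale these with $L=\beta^{1/3}$. By \eqref{scale}, the rescaled maps have bounded $H$ and bounded Coulomb energy,
and their exchange energy tends to $4\pi$. Lemma \ref{profiles} and \eqref{BP} then yield a map $u\in\M$ of degree one with
$\frac12\int|\nabla u|^2=4\pi$. It has the form \eqref{rational} with a M\"obius transformation $W$.
Thus $|u-e|\ge c/|x|$ near infinity for some $c>0$, which contradicts $u-e\in L^2(\R^2)$.
\end{proof}

\appendix

\section{The Coulomb energy}\label{a-coul}

\begin{lemma}\label{coul}
Let $f,g\in L^1(\R^2)$ be real valued.
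\begin{itemize}
\item[$(i)$] If $I:=\iint f(x)g(y)|x-y|^{-1}dx\,dy$ converges absolutely, then $D(f+g)=D(f)+D(g)+2I$ in $[0,\infty]$.
\item[$(ii)$] A finite signed measure $\mu$ with $D(\mu)<\infty$ has no atoms.
\item[$(iii)$] $D(f)\lesssim\|f\|_1^{3/2}\|f\|_\infty^{1/2}$.
\item[$(iv)$] Let $f$ be bounded, with compact support. Suppose that a.e.\ vertical line is divided into segments of
length at most $\ell$, on each of which $f$ has mean zero. Then $D(f)\le2\pi\ell\,\|f\|_2^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The kernels $G_S(x):=2\int_0^S\exp(-\pi\tau^2|x|^2)\,d\tau$ are bounded and increase to $1/|x|$ as $S\to\infty$.
Their Fourier transforms are positive and increase to $1/|\xi|$. Hence, for every finite signed measure $\mu$,
\begin{equation}\label{gauss}
D(\mu)=\lim_{S\to\infty}\iint G_S(x-y)\,d\mu(x)\,d\mu(y).
\end{equation}
Part $(i)$ follows by expanding the square and applying dominated convergence to the mixed term.

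As $\tau\to\infty$, the integral $\iint\exp(-\pi\tau^2|x-y|^2)\,d\mu\,d\mu$ tends to $\sum_x\mu(\{x\})^2$.
This sum must vanish if the limit \eqref{gauss} is finite, which proves $(ii)$.

By \eqref{gauss}, $D(f)\le\|f\|_1(2\pi r\|f\|_\infty+r^{-1}\|f\|_1)$ for every $r>0$. Optimising in $r$ gives $(iii)$.

For $(iv)$ let $b(x_1,x_2):=\int_{-\infty}^{x_2}f(x_1,t)\,dt$. It vanishes at the ends of the segments, so
$\|b\|_2\le\ell\|f\|_2$. Since $|\hat f|\le2\pi|\xi||\hat b|$, we obtain $D(f)\le2\pi\|b\|_2\|f\|_2$.
\end{proof}

\section{Splitting of bounded sequences}\label{a-split}

We follow the concentration-compactness method of Lions \cite{Lions}; see \cite{LY} for its use in the planar Skyrme model.
We rely on the following known fact (\cite[Appendix E]{BCL}, \cite{Lions}):
if $n_j\in\M$ and $n_j-e\rightharpoonup n-e$ in $H^1$, then along a subsequence $q_{n_j}$ converges vaguely to the sum
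of $q_n$ and a purely atomic measure.

\begin{lemma}\label{small}
There is a universal $\eta>0$ with the following property. Let $n\in\M$ and let $\chi$ be bounded and Lipschitz.
If $\int_{B_2(y)}\rho_n\le\eta$ whenever $B_2(y)$ meets the support of $\chi$, then
$$\Big|\int_{\R^2}\chi\,q_n\,dx\Big|\lesssim\|\nabla\chi\|_\infty H(n).$$
\end{lemma}

\begin{proof}
Fix a smooth map $\Psi:\Sp^2\to\Sp^2$ of degree one which sends the upper hemisphere to $e$, and let $w:=\Psi\circ n$.
If $\omega$ is the normalised area form, then $\omega-\Psi^*\omega=d\alpha$ for a smooth $1$-form $\alpha$.
Subtracting an exact form, we may assume that $\alpha$ vanishes at $e$. Then $q_n-q_w=\operatorname{curl}(n^*\alpha)$ in the
sense of distributions, and $|n^*\alpha|\lesssim|n-e||\nabla n|\le\rho_n$. It therefore suffices to prove the bound for $q_w$.

Let $y_1,y_2,\dots$ be the points of $\Z^2$ whose unit discs meet the support of $\chi$. These discs cover the support.
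If $\eta$ is small, Fubini's theorem and Sobolev's inequality on circles provide discs $B^i$, centred at $y_i$ and of
radius between $1$ and $2$, such that $w=e$ on $\partial B^i$.

Let $\Omega_i:=B^i\setminus\bigcup_{l<i}B^l$. The map which equals $w$ on $\Omega_i$ and $e$ elsewhere belongs to $\M$.
Its degree $\int_{\Omega_i}q_w$ is an integer of size $\lesssim\eta$, and so vanishes when $\eta$ is small. Hence
$$\Big|\int\chi\,q_w\Big|\le\sum_i\int_{\Omega_i}|\chi-\chi(y_i)|\,|q_w|\lesssim\|\nabla\chi\|_\infty H(n),$$
as required.
\end{proof}

\begin{lemma}\label{profiles}
Let $n_j\in\M$ have degree $k\neq0$, with $H(n_j)$ and $D(q_{n_j})$ bounded. Then there are $u^1,\dots,u^M\in\M$ such
that $\sum_i\deg u^i=k$ and, along a subsequence,
$$\sum_{i=1}^M\mathcal F(u^i)\le\liminf_{j\to\infty}\mathcal F(n_j)$$
for each of the functionals $\mathcal F(n)=\|\nabla n\|_2^2$, $\|n-e\|_2^2$ and $D(q_n)$.
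\end{lemma}

\begin{proof}
Passing to subsequences, select one after another sequences $(y_j^1)_j,\dots,(y_j^M)_j$ whose mutual distances tend to
infinity and which satisfy $\int_{B_2(y_j^i)}\rho_{n_j}>\eta$. Since $H(n_j)$ is bounded, the selection stops.
There is then $R_0$ such that, for large $j$, every $y$ with $\int_{B_2(y)}\rho_{n_j}>\eta$ lies within distance $R_0$ of
some $y_j^i$.

We may assume that $n_j(\cdot+y_j^i)-e\rightharpoonup u^i-e$ in $H^1$, with $u^i\in\M$. We may also assume that
$q_{n_j}(\cdot+y_j^i)$ converges to a finite measure $\mu^i$, both vaguely and weakly in $\dot H^{-1/2}$.
By Lemma \ref{coul}$(ii)$, $\mu^i$ has no atoms. The fact recalled above then gives $\mu^i=q_{u^i}$.

Translations act unitarily on $L^2$ and on $\dot H^{-1/2}$, and tend weakly to zero at infinity.
The translated limits are thus asymptotically orthogonal, and Bessel's inequality gives the three inequalities.

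Let $\varphi\in C_c^\infty(B_2)$ equal $1$ on $B_1$. For $R>R_0+2$ and large $j$, Lemma \ref{small} applies to $n_j$ with
$\chi=1-\sum_i\varphi((\cdot-y_j^i)/R)$. Letting $j\to\infty$, we get
$$\Big|k-\sum_{i=1}^M\int_{\R^2}\varphi(x/R)\,q_{u^i}\,dx\Big|\lesssim\frac1R\,\sup_jH(n_j).$$
Letting $R\to\infty$ gives $\sum_i\deg u^i=k$.
\end{proof}

\end{document}
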